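\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\La}{La}

\title{A short proof of the skew-butterfly theorem\\ using a graph on the cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methuku and Tompkins showed that a family of subsets of $[n]$ with no skew-butterfly is no larger than the two middle levels. We give a short proof of this theorem and of its LYM-type inequality. On the members of the family that are intervals along a cyclic permutation we define a graph, and we observe that every vertex of degree more than two has degree three and is adjacent to a leaf. Counting edges then gives the bound.
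\end{abstract}

\section{Introduction}

We write $2^{[n]}$ for the family of all subsets of $[n]=\{1,\dots,n\}$, and $\Sigma(n,k)$ for the total size of its $k$ largest levels. The symbol $\subset$ means proper inclusion, and a $k$-chain consists of $k$ nested sets. The Lubell function of $\A\subseteq 2^{[n]}$ is
\[
\lambda(\A)=\sum_{A\in\A}\binom{n}{\abs{A}}^{-1}.
\]

A family $\A$ contains a poset $P$ if some injection $\phi\colon P\to\A$ satisfies $\phi(x)\subset\phi(y)$ whenever $x<y$. Otherwise $\A$ is $P$-free. The copy of $P$ is induced if $\phi(x)\subset\phi(y)$ holds only when $x<y$. The maximum size of a family in $2^{[n]}$ containing none of $P,Q,\dots$ is denoted by $\La(n,P,Q,\dots)$, and by $\La^{\#}(n,P,Q,\dots)$ when only induced copies are forbidden.

The study of these functions goes back to Katona and Tarj\'an \cite{KT}. Its model is the theorem of Sperner \cite{Sp} on antichains, together with its extension by Erd\H{o}s \cite{Er}: a family with no $(k+1)$-chain has at most $\Sigma(n,k)$ members. Exact values are rare; examples can be found in \cite{BN,GLL}. De Bonis, Katona and Swanepoel \cite{DKS} obtained the value $\Sigma(n,2)$ for the butterfly, the poset with relations $a,b<c,d$, and Frankl \cite{Fr} later simplified their proof.

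The skew-butterfly $S$ has five elements $a,b,c,d,e$ and the relations
\[
a,b<c,d \qquad\text{and}\qquad b<e<d.
\]
Methuku and Tompkins \cite{MT} proved that forbidding this larger poset already forces the same bound.

\begin{theorem}[\cite{MT}]\label{skew}
For every $n\ge3$, $\La(n,S)=\Sigma(n,2)$.
\end{theorem}

The two middle levels contain no $3$-chain, so they attain this value. The upper bound comes with an LYM-type inequality.

\begin{theorem}[\cite{MT}]\label{skewLYM}
If $n\ge 3$ and $\A\subseteq2^{[n]}\setminus\{\varnothing,[n]\}$ is $S$-free, then $\lambda(\A)\le2$.
\end{theorem}

The purpose of this note is to give a simpler proof of these two theorems. The only earlier proof we know is the one in \cite{MT}, which uses Katona's cycle method \cite{Ka}. It splits the intervals of a cycle into zigzag chains, sorts the chains into seven types, restricts the types of two and three consecutive chains, and then collects the chains into groups of small average load. We keep the cycle method, but replace all of these steps by one lemma about degrees in a graph.

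Our graph is built from two partitions of the intervals, by first element and by last element. These partitions were used in \cite{MT} for a different, induced problem, and again by Tompkins and Wang \cite{TW}. What is new is Lemma~\ref{leaf}, which makes them work for $S$. To deal with $\varnothing$ and $[n]$ we adapt an argument of Gerbner for the butterfly, recorded in \cite[Section 6]{Fr}. It needs neither Sperner's theorem nor a separate check of small $n$.

The same partitions also yield the remaining results of \cite{MT}. Let $Y_k$ be the poset $x_1<\dots<x_k<y,z$, and let $Y_k'$ be its dual.

\begin{theorem}[\cite{MMUW,TW}]\label{Y}
If $k\ge2$ and $n\ge k+1$, then $\La(n,Y_k,Y_k')=\La^{\#}(n,Y_k,Y_k')=\Sigma(n,k)$. Moreover, $\lambda(\A)\le k$ for every $\A\subseteq2^{[n]}\setminus\{\varnothing,[n]\}$ with no induced $Y_k$ or $Y_k'$.
\end{theorem}

The non-induced case and the case $k=2$ are from \cite{MT}. The general case is due to Martin, Methuku, Uzzell and Walker \cite{MMUW} and, independently, to Tompkins and Wang \cite{TW}.

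Section~\ref{secS} contains the complete proof of Theorems~\ref{skew} and~\ref{skewLYM}. Section~\ref{secY} is a supplement, not needed for them, in which we prove Theorem~\ref{Y}.

\section{Forbidding $S$ and a graph on the cycle}\label{secS}

Fix a cyclic permutation $\sigma$ of $[n]$. An \emph{interval} is a set of at least $1$ and at most $n-1$ elements that are consecutive along $\sigma$. We prove the following bound, which is Lemma 8 in the arXiv version of \cite{MT}.

\begin{lemma}\label{cycle}
An $S$-free family $\A$ of intervals along $\sigma$ has at most $2n$ members.
\end{lemma}

An interval has a first and a last element, and these determine it. The intervals with a given first element form a \emph{row}, and those with a given last element form a \emph{column}. We call rows and columns \emph{lines}. There are $2n$ lines, each line is a chain, and each interval lies on one row and one column.

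Note that if $U\supset M$ lies in the column of $M$ and $U'\supset M$ lies in the row of $M$, then $U$ and $U'$ are incomparable. Indeed, the element just before $M$ belongs only to $U$, and the element just after $M$ belongs only to $U'$.

We will use two symmetries. Reversing $\sigma$ exchanges rows and columns. Taking complements also exchanges rows and columns, and it reverses inclusions. It preserves $S$-freeness, because $a\leftrightarrow c$, $b\leftrightarrow d$ is an isomorphism from $S$ to its dual.

Let $G$ be the graph on $\A$ in which two sets are adjacent if they are consecutive members of $\A$ on some line. On each of its two lines, a vertex has at most one larger and at most one smaller neighbor.

\begin{lemma}\label{leaf}
If $\A$ is $S$-free, then every vertex of $G$ of degree at least $3$ has degree exactly $3$ and has a neighbor of degree $1$.
\end{lemma}

\begin{proof}
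Let $M$ have degree at least $3$. By the two symmetries, we may assume that $M$ has a larger neighbor $U$ in its column, a larger neighbor $U'$ in its row, and a smaller neighbor $L$ in its row (see Figure~\ref{fig}). A fourth neighbor $L'$ would be smaller than $M$, and $(a,b,c,d,e)=(L',L,U',U,M)$ would be a copy of $S$. So $M$ has degree $3$. Next we observe:
\begin{equation}\label{star}
\text{no $X\in\A\setminus\{L,M,U\}$ is comparable with both $L$ and $U$.}\tag{$*$}
\end{equation}
Such an $X$ would differ from $U'$, which is incomparable with $U$. The sets $L,U,X$ in increasing order would then serve as $b,e,d$ in a copy of $S$ with $a=M$ and $c=U'$.

Suppose that $L$ has a neighbor $V\ne M$ and that $U$ has a neighbor $W\ne M$. Since $L$ and $U$ share no line, $V,W\notin\{L,M,U\}$. Hence \eqref{star} gives $V\not\subseteq U$ and $L\not\subseteq W$. In particular, $V$ is a larger neighbor of $L$ other than $M$, so it lies in the column of $L$. Likewise $W$ is a smaller neighbor of $U$ other than $M$, so it lies in the row of $U$.

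Let $N$ be the interval from the first element of $U$ to the last element of $L$, so that $L\subset N\subset U$. It shares a column with $V$, and $V\not\subseteq U$, so $N\subset V$. It shares a row with $W$, and $L\not\subseteq W$, so $W\subset N$. Thus $W\subset V$, and $(a,b,c,d,e)=(W,L,V,U,M)$ is a copy of $S$. This contradiction shows that $L$ or $U$ has degree $1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,2.5)--(0,0)--(3.6,0);
\draw (2.2,0)--(2.2,1.4)--(-1.4,1.4);
\foreach \q in {(0,0),(2.2,0),(3.6,0),(2.2,1.4),(0,2.5),(-1.4,1.4)}
  \fill \q circle (2.5pt);
\draw[fill=white] (0,1.4) circle (2.5pt);
\node[below=3pt] at (0,0) {$L$};
\node[below=3pt] at (2.2,0) {$M$};
\node[below=3pt] at (3.6,0) {$U'$};
\node[right=3pt] at (2.2,1.4) {$U$};
\node[right=3pt] at (0,2.5) {$V$};
\node[left=3pt] at (-1.4,1.4) {$W$};
\node[above right] at (0,1.4) {$N$};
\end{tikzpicture}
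\caption{The sets in Lemma~\ref{leaf}. Rows increase to the right and columns increase upwards. The filled points are members of $\A$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{cycle}]
A vertex of degree $1$ has only one neighbor, so by Lemma~\ref{leaf} there are at least as many vertices of degree $1$ as of degree $3$, and there are none of higher degree. Therefore $G$ has at most $\abs{\A}$ edges. On the other hand, a line with $t$ members of $\A$ contributes at least $t-1$ edges, and no edge comes from two lines. Summing over the $2n$ lines gives $2\abs{\A}-2n\le\abs{E(G)}\le\abs{\A}$.
\end{proof}

The LYM-type inequality follows by Katona's double count.

\begin{proof}[Proof of Theorem~\ref{skewLYM}]
A set $A\neq\varnothing,[n]$ is an interval along $\abs{A}!\,(n-\abs{A})!$ of the $(n-1)!$ cyclic permutations. So if at most $m$ members of $\A$ are intervals along each one, then
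\begin{equation}\label{count}
\lambda(\A)=\frac1{n!}\sum_{A\in\A}\abs{A}!\,(n-\abs{A})!\le\frac mn .
\end{equation}
By Lemma~\ref{cycle} we may take $m=2n$.
\end{proof}

We recall the standard passage from $\lambda(\A)$ to $\abs{\A}$. If $\beta$ is the size of the $k$th largest level, then
\begin{equation}\label{size}
\abs{\A}-\beta\lambda(\A)=\sum_{A\in\A}\Bigl(1-\beta\Big/\binom{n}{\abs{A}}\Bigr)\le\Sigma(n,k)-\beta k,
\end{equation}
because the summand is nonnegative on the $k$ largest levels and nonpositive elsewhere. In particular, $\lambda(\A)\le k$ implies $\abs{\A}\le\Sigma(n,k)$.

\begin{proof}[Proof of Theorem~\ref{skew}]
Let $\A$ be $S$-free, and suppose that $[n]\in\A$. If some $(n-1)$-set is missing from $\A$, put it in place of $[n]$. The new set has no proper superset in the family, so the family remains $S$-free.

If instead $\A$ contains all the $(n-1)$-sets, consider its members of size at most $n-2$. Each of them lies in at least two $(n-1)$-sets. No $(n-1)$-set $c$ contains two of them, say $a$ and $b$, since $d=[n]$ and another $(n-1)$-set $e\supset b$ would complete a copy of $S$. So there are at most $n/2$ such members, and $\abs{\A}\le 1+n+n/2\le2n\le\Sigma(n,2)$.

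We may therefore assume that $[n]\notin\A$. By the complementary argument, which replaces $\varnothing$ by a singleton, we may also assume that $\varnothing\notin\A$. Now Theorem~\ref{skewLYM} and \eqref{size} give $\abs{\A}\le\Sigma(n,2)$.
\end{proof}

\section{Forbidding induced $Y_k$ and $Y_k'$}\label{secY}

We keep the rows and columns of Section~\ref{secS}. The following bound is due to Tompkins and Wang \cite{TW}. Our proof begins, as Frankl's proof for the butterfly \cite{Fr} does, by setting aside the minimal and the maximal sets.

\begin{lemma}\label{cycleY}
For $k\ge2$, a family $\A$ of intervals along $\sigma$ with no induced $Y_k$ or $Y_k'$ has at most $kn$ members.
\end{lemma}

\begin{proof}
Let $\A_{\min}$ and $\A_{\max}$ be the families of minimal and of maximal members of $\A$. Let $\p$ consist of the non-minimal members that are the bottom of a $k$-chain in $\A$, and $\Q$ of the non-maximal members that are the top of one. Taking complements if necessary, assume that $\abs{\p}\le\abs{\Q}$.

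A set in $\Q$ is the largest member of $\A$ on at least one of its two lines, since otherwise it has two incomparable supersets in $\A$ and we obtain an induced $Y_k$. A maximal set is the largest on both of its lines. Hence $2\abs{\A_{\max}}+\abs{\Q}\le2n$, and dually $2\abs{\A_{\min}}+\abs{\p}\le2n$. Adding these and halving gives $\abs{\A_{\min}}+\abs{\A_{\max}}+\abs{\p}\le2n$.

The members outside $\A_{\min}\cup\A_{\max}\cup\p$ contain no $(k-1)$-chain, for such a chain would extend upwards and its bottom would belong to $\p$. So each row has at most $k-2$ of them, and $\abs{\A}\le2n+(k-2)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Y}]
The inequality $\lambda(\A)\le k$ follows from Lemma~\ref{cycleY} and \eqref{count}. The $k$ middle levels contain neither poset, and $\La\le\La^{\#}$. So it remains to show that $\abs{\A}\le\Sigma(n,k)$ when $\A\subseteq 2^{[n]}$ has no induced $Y_k$ or $Y_k'$. If $\varnothing,[n]\notin\A$, this follows from \eqref{size}. Otherwise we may assume, by taking complements, that $\varnothing\in\A$.

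Fix $\sigma$, and let $\A_\sigma$ be the family of members of $\A$ that are intervals along $\sigma$. Let $\T$ consist of the tops of the $(k-1)$-chains in $\A_\sigma$. Each row has at most $k-2$ members of $\A_\sigma\setminus\T$. Adding $\varnothing$ to a $(k-1)$-chain makes it a $k$-chain, so, as above, every member of $\T$ is the largest member of $\T$ on at least one line.

If $\T$ has two maximal members, each of them is the largest on two lines. If not, some element of $[n]$ lies in no member of $\T$, and the row starting and the column ending at that element both miss $\T$. In either case $\abs{\T}\le2n-2$, and so $\abs{\A_\sigma}\le kn-2$.

By \eqref{count}, the family $\A'=\A\setminus\{\varnothing,[n]\}$ satisfies $\lambda(\A')\le k-2/n$. Since $k\le n-1$, we have $\beta\ge n$ in \eqref{size}. Thus $\abs{\A'}\le\Sigma(n,k)-2$, and $\abs{\A}\le\Sigma(n,k)$.
\end{proof}

\end{document}
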